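\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\title{On the Tur\'an number of a single ordered hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer proved that the largest $n$-vertex ordered graphs with no bordered cycle of length at most $2k$ have $\Theta(n^{1+1/k})$ edges. For $k=3$, they conjectured that forbidding any one of the six ordered hexagons of interval chromatic number 2 gives the same order of magnitude.

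We prove this conjecture for two of the six hexagons, one of which is bordered. So for $k=3$ their theorem holds with a single forbidden cycle, at the cost of only a constant factor. The proof rests on a bound for the total number of hexagons, and we show that this bound fails for the other four orderings.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. For even cycles, Bondy and Simonovits \cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. The hexagon is one of the few cases where a matching construction is known: Benson's graphs \cite{B} give
\begin{equation}\label{eq:benson}
\ex(n,C_6)=\Theta(n^{4/3}).
\end{equation}
We show that a sufficiently large constant times $n^{4/3}$ edges force a hexagon whose vertices appear in one prescribed order.

\subsection{Ordered cycles and forbidden submatrices}

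An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of one ordered graph in another must respect the orders. We write $\ex_<(n,\mathcal H)$ for the Tur\'an number of an ordered graph, or a family of ordered graphs, $\mathcal H$. Its systematic study goes back to Pach and Tardos \cite{PT}.

All our forbidden graphs have \emph{interval chromatic number} 2, which means that their edges run between two intervals $U<V$. Such a graph is described by a 0-1 matrix with rows $U$ and columns $V$, and this links the problem to the forbidden submatrix problem of F\"uredi and Hajnal \cite{FH}. There a matrix \emph{avoids} a pattern if no submatrix has 1-entries in all the positions where the pattern does.

A cycle of this kind is \emph{bordered} if it joins $\min U$ to $\max V$ and $\max U$ to $\min V$. Let $\mathcal C^B_{2k}$ be the family of bordered $2k$-cycles. The main result of Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins and Vizer \cite{G} is that for every fixed $k\ge2$,
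\begin{equation}\label{eq:G}
\ex_<(n,\mathcal C^B_4\cup\dots\cup\mathcal C^B_{2k})=\Theta(n^{1+1/k}).
\end{equation}
The construction for the lower bound was also found by Timmons \cite{T}. For $k=3$, the family in \eqref{eq:G} has four members. It is shown in \cite{G} that certain pairs of hexagons already suffice, and the following conjecture is made there.

\begin{conjecture}[Gy\H{o}ri et al.]\label{conj}
Each of the six ordered hexagons $C$ of interval chromatic number 2 satisfies $\ex_<(n,C)=\Theta(n^{4/3})$.
\end{conjecture}

The published upper bounds for single cycles are much larger. Methuku and Tomon \cite{MT} proved $O(n^{3/2})$ for a wide class of cycles, and Janzer, Janzer, Magnan and Methuku \cite{JJMM} proved $n^{3/2+o(1)}$ for all cycles of interval chromatic number 2.

\subsection{Our results}

In the notation of \cite{G}, the hexagon $C_6^2$ is the complete bipartite graph between $\{1,2,3\}$ and $\{4,5,6\}$ without the edges $14,25,36$. It is bordered. Removing $16,25,34$ instead gives $C_6^U$. Our main result is that when $k=3$, the family in \eqref{eq:G} can be replaced by one of its members.

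\begin{theorem}\label{thm:main}
We have $\ex_<(n,C_6^2)=\Theta(n^{4/3})$ and $\ex_<(n,C_6^U)=\Theta(n^{4/3})$.
\end{theorem}

This follows from a bound for rectangular matrices avoiding
\[
Z=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}.
\]

\begin{theorem}\label{thm:matrix}
An $n_1\times n_2$ 0-1 matrix that avoids $Z$ has $O\big((n_1n_2)^{2/3}+n_1+n_2\big)$ 1-entries.
\end{theorem}

The upper bounds in \cite{G} use the fact that two vertices are joined by at most one zigzag path. If only $Z$ is forbidden, they can be joined by arbitrarily many. The next theorem, in which we view a matrix as a bipartite graph, provides a substitute on average.

\begin{theorem}\label{thm:count}
Suppose that $G$ avoids $Z$ and has no 4-cycle. If $G$ has $m$ edges, its rows have degree at most $r$, and its columns have degree at most $s$, then $G$ contains $O(mrs)$ hexagons.
\end{theorem}

To prove this, we take a graph that is richest in hexagons relative to $mrs$. Many of its hexagons split into a path that is short in the horizontal direction and a path that is short in the vertical direction. From this we find one family of paths that shares many endpoints with each of many other families, all of different shapes. But avoiding $Z$ forces paths of different shapes to have different pairs of endpoints.

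Section~\ref{sec:paths} contains the basic estimates for paths. Each vertex measures shortness in its own neighborhood, and Section~\ref{sec:compare} shows that these measurements mostly agree up to a constant factor. Theorem~\ref{thm:count} is proved in Section~\ref{sec:hex}, and Theorems~\ref{thm:main} and~\ref{thm:matrix} in Section~\ref{sec:upper}. We do not settle Conjecture~\ref{conj} for the other four hexagons, and Section~\ref{sec:remarks} explains the obstacle.

\section{Counting paths}\label{sec:paths}

From now on, graphs are bipartite, with linearly ordered \emph{rows} and linearly ordered \emph{columns}. The letter $C$ denotes absolute constants that may change from line to line. A graph is \emph{admissible} if it avoids $Z$ and has no 4-cycle. It has \emph{type} $(m,r,s)$ if it has at most $m$ edges, row degrees at most $r$, and column degrees at most $s$.

To \emph{split} a vertex is to replace it with several consecutive copies and distribute its edges among them. Splitting preserves admissibility. Indeed, two copies of a vertex have no common neighbor, so they cannot both lie on a cycle of length 4 or 6. Transposition also preserves admissibility.

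Let $G$ be admissible of type $(m,r,s)$. A \emph{path} will always be a path $p=(a,y,x,b)$ with three edges, where $a,x$ are rows and $y,b$ are columns. Its \emph{ends} are $(a,b)$. We also write $p=(e,f,g)$, where $e=ay$, $f=xy$ and $g=xb$, and we call $\{e,f\}$ its \emph{column turn} and $\{f,g\}$ its \emph{row turn}. The \emph{signs} of $p$ are $\sigma=\sgn(x-a)$ and $\tau=\sgn(b-y)$. We say that $p$ is \emph{zigzag} if $\sigma=\tau$.

For a family of paths $\PP$, let $\PP(a,b)$ be the number of its members with ends $(a,b)$. Put
\[
\langle\PP,\Q\rangle=\sum_{a,b}\PP(a,b)\Q(a,b),\qquad \|\PP\|^2=\langle\PP,\PP\rangle .
\]
Note that $\|\PP\cup\Q\|\le\|\PP\|+\|\Q\|$. Let $\A$ be the family of all paths, so $|\A|\le mrs$, and put $h(G)=\|\A\|^2$.

A \emph{couple} is an ordered pair of distinct paths $p=(a,y,x,b)$ and $p'=(a,y',x',b)$ with the same ends. Thus $\PP$ contains $\|\PP\|^2-|\PP|$ couples. As there is no 4-cycle, every couple forms a hexagon. Since $Z$ is invariant under rotation by $180^\circ$,
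\begin{equation}\label{eq:Z}
\text{in a couple of zigzag paths with equal signs, } y<y'\iff x>x'.
\end{equation}
So the zigzag paths with given ends and signs are linearly ordered by nesting: $p$ is \emph{inside} $p'$ if $x$ lies between $a$ and $x'$, and $y$ lies between $y'$ and $b$.

Cutting the hexagon of a couple at $x$ and $y'$ gives two new paths with common ends,
\[
v(p,p')=(x,y,a,y')=(f,e,e'),\qquad w(p,p')=(x,b,x',y')=(g,g',f').
\]
They determine the couple. Hence for any families $\V,\W$,
\begin{equation}\label{eq:rot}
\#\{\text{couples with } v\in\V,\ w\in\W\}\le\langle\V,\W\rangle\le\|\V\|\,\|\W\|.
\end{equation}
The signs of $v(p,p')$ are $-\sigma$ and $\sgn(y'-y)$. In particular, $v(p,p')$ is zigzag whenever $p$ is inside $p'$.

Let $\A_{\sigma,\tau}$ be the family of paths with signs $\sigma,\tau$.

\begin{claim}\label{cl:signs}
We have $h(G)\le C(\|\A_{-,-}\|^2+mrs)$.
\end{claim}
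\begin{proof}
Write $h=h(G)$. Half of the couples in $\A_{\sigma,\tau}$ have a prescribed value $\tau'$ of $\sgn(y'-y)$. So \eqref{eq:rot} gives
\[
\|\A_{\sigma,\tau}\|^2\le2\|\A_{-\sigma,\tau'}\|\sqrt h+mrs\qquad\text{for all }\sigma,\tau,\tau'.
\]
We may assume that $\|\A_{-,-}\|^2+mrs=\xi h$ with $\xi\le1$. Applying the inequality twice, we get $\|\A_{+,\tau}\|^2\le3\xi^{1/2}h$ and then $\|\A_{-,\tau}\|^2\le5\xi^{1/4}h$. The triangle inequality gives $h\le80\xi^{1/4}h$, so $\xi\ge80^{-4}$.
\end{proof}

Fix $N$. Let $\Lambda$ be the least number such that $h(G)\le\Lambda mrs$ whenever $G$ is admissible, has at most $N$ edges, and has type $(m,r,s)$. To prove Theorem~\ref{thm:count}, it suffices to bound $\Lambda$ independently of $N$. Claims~\ref{cl:fold}--\ref{cl:rich} concern any such graph $G$, under the assumption that
\begin{equation}\label{eq:standing}
\Lambda\ge4^K\quad\text{and}\quad r,s\ge2^K
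\end{equation}
for a parameter $K\ge1$. No constant will depend on $K$ or $N$. We write $T=\Lambda mrs$, so that
\[
\|\A\|^2\le T\quad\text{and}\quad mrs\le4^{-K}T.
\]

For a row $x$ and arbitrary columns $y,y'$, let $d_x(y,y')$ be the number of neighbors of $x$ in the closed interval between $y$ and $y'$. Define $d_y(x,x')$ in the same way. For real $u_0,\dots,u_3$, let $\A[u_0,u_1,u_2,u_3]$ consist of the paths with
\[
d_a(y,b)\le r2^{-u_0},\quad d_y(a,x)\le s2^{-u_1},\quad d_x(y,b)\le r2^{-u_2},\quad d_b(a,x)\le s2^{-u_3}.
\]
A condition with $u_i\le0$ always holds.

For $\ell\ge1$, a \emph{random $\ell$-partition} at a vertex $z$ cuts its neighborhood after every $\lceil2\ell\rceil$ elements, with a uniformly random offset. The resulting blocks have at most $3\ell$ elements. Two neighbors at $d_z$-distance at most $\ell$ fall into one block with probability at least $1/2$.

The next claim adapts the proof of the H\"older inequality for hexagons by repeated reflections; see Conlon and Lee \cite[Section 2]{CL}.

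\begin{claim}\label{cl:fold}
If $u_0,\dots,u_3\le K$, then $\|\A[u_0,u_1,u_2,u_3]\|^2\le C2^{-(u_0+2u_1+2u_2+u_3)/3}\,T$.
\end{claim}
\begin{proof}
We may assume that all $u_i\ge0$. As $mrs\le4^{-K}T$, it suffices to count couples. Put $u_4=u_2$ and $u_5=u_1$, and let $\Delta_i$ be $r$ for even $i$ and $s$ for odd $i$. A couple gives a labelled hexagon $(z_0,\dots,z_5)=(a,y,x,b,x',y')$ with
\[
d_{z_i}(z_{i-1},z_{i+1})\le\ell_i:=2\Delta_i2^{-u_i}\qquad(i\in\mathbb Z_6).
\]
Independently for each $i$, let $\pi_i$ be a system of random $\ell_i$-partitions, taken at all rows if $i$ is even and at all columns if $i$ is odd. For a parity-preserving map $\phi:\mathbb Z_6\to\mathbb Z_6$, let $X_\phi$ count the labelled hexagons of $G$ in which, for every $i$, the vertices $z_{i-1},z_{i+1}$ lie in one block of $\pi_{\phi(i)}$ at $z_i$. Fix the partitions so that the number of our couples is at most $2^6X_{\rm id}$, and put
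\[
Y_\phi=T+2^{\sum_iu_{\phi(i)}/3}X_\phi,\qquad Y=\max_\phi Y_\phi .
\]
We need to show that $Y\le CT$.

Choose two opposite positions. Let $\phi'$ and $\phi''$ be obtained by keeping one half of $\phi$ or the other, and reflecting it through these positions. Group the hexagons by their vertices and blocks at the two positions. If a group has $n'$ choices for the first half and $n''$ for the second, then $X_\phi\le\sum n'n''$. Two distinct choices for the same half form a hexagon, so $\sum(n')^2\le X_{\phi'}+mrs$, and likewise for $n''$. By Cauchy--Schwarz,
\[
X_\phi^2\le(X_{\phi'}+mrs)(X_{\phi''}+mrs).
\]
The weight $2^{\sum_iu_{\phi(i)}/3}$ is the geometric mean of the weights of $\phi'$ and $\phi''$, and all weights are at most $4^K$. Therefore $Y_\phi\le T+\sqrt{Y_{\phi'}Y_{\phi''}}\le2\sqrt{Y_{\phi'}Y}$.

Start from a map $\phi=(\phi_0,\dots,\phi_5)$ with $Y_\phi=Y$, and reflect through the positions $\{0,3\}$, $\{1,4\}$ and $\{2,5\}$ in turn:
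\[
\phi\to(\phi_0,\phi_1,\phi_2,\phi_3,\phi_2,\phi_1)\to(\phi_2,\phi_1,\phi_2,\phi_3,\phi_2,\phi_3)\to(\phi_2,\phi_3,\phi_2,\phi_3,\phi_2,\phi_3).
\]
The last map $\psi$ satisfies $Y_\psi\ge2^{-14}Y$. Now $X_\psi$ counts labelled hexagons in the graph obtained by splitting the rows along $\pi_{\phi_2}$ and the columns along $\pi_{\phi_3}$. This graph is admissible, has at most $N$ edges, and has type $(m,6r2^{-u_{\phi_2}},6s2^{-u_{\phi_3}})$. By the definition of $\Lambda$, we get $Y_\psi\le37T$.
\end{proof}

For an edge $xy$ and a real $u\le K$, define the \emph{windows}
\[
R_u(xy)=\{y'\ge y: d_x(y,y')\le r2^{-u}\},\qquad D_u(xy)=\{x'\ge x: d_y(x,x')\le s2^{-u}\}.
\]
They shrink as $u$ grows. The set $R_u(xy)$ is an initial segment of the columns $y'\ge y$, and it contains all of them when $u\le0$. Hence any two $R$-windows of edges in one column are nested. The same holds for $D$-windows of edges in one row.

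\begin{claim}\label{cl:thin}
Let $0\le k\le K$ and $i,j\le K$ be real. Let $\PP$ be a family of zigzag paths $(e,f,g)$ satisfying
\[
R_k(e)\subseteq R_i(f)\quad\text{and}\quad D_k(g)\subseteq D_j(f).
\]
Then at least $2^{-k-5}\|\PP\|^2-mrs$ couples in $\PP$ satisfy
\[
y<y',\quad x'<x,\quad v\in\A[i,0,k,0],\quad w\in\A[0,k,0,j].
\]
Moreover, $\|\PP\|^2\le C2^{-(i+j-2k)/6}\,T$.
\end{claim}
\begin{proof}
Fix ends $(a,b)$. Cut the neighborhood of $a$ into at most $2^{k+2}$ intervals of size at most $r2^{-k}$, and that of $b$ into at most $2^{k+2}$ intervals of size at most $s2^{-k}$. Group the paths of $\PP$ with these ends by their signs and by the intervals containing $y$ and $x$. For fixed signs, \eqref{eq:Z} shows that the occupied pairs of intervals form a monotone chain. So there are at most $2^{k+4}$ nonempty groups.

Apply Cauchy--Schwarz and sum over $(a,b)$. We find at least $2^{-k-5}\|\PP\|^2-mrs$ couples that lie within a group and have $y<y'$. Such a couple has $x'<x$ by \eqref{eq:Z}, and so
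\[
y'\in R_k(e)\subseteq R_i(f),\qquad x\in D_k(g')\subseteq D_j(f').
\]
These are the required conditions on $v$ and $w$. Finally, \eqref{eq:rot} and Claim~\ref{cl:fold} give
\[
2^{-k-5}\|\PP\|^2\le C2^{-(i+j+4k)/6}\,T+mrs .
\]
The last term can be absorbed, as $(i+j+4k)/6\le K$.
\end{proof}

\section{Comparing neighborhoods}\label{sec:compare}

To use Claim~\ref{cl:thin}, we need many paths whose adjacent edges have comparable windows. Let $0\le k\le K$ and $t>0$. For two edges in one column, write
\[
e\succ_{k,t}f\quad\text{if}\quad R_{k-t}(f)\subsetneq R_k(e).
\]
If this fails, then $R_k(e)\subseteq R_{k-t}(f)$. For two edges in one row, define $\succ_{k,t}$ with $D$ in place of $R$. The relation can only hold if $t<k$, and it persists when $t$ is decreased.

Let $\delta(t)$ be the supremum of $\|\PP\|^2/T$ over $k\in[0,K]$, where $\PP$ is either the family of zigzag paths with $e\succ_{k,t}f$, or the family of zigzag paths with $g\succ_{k,t}f$. We will show that $\delta(t)$ decays exponentially, uniformly in $K$.

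Call a turn \emph{$(k,t)$-uneven} if its edges are related by $\succ_{k,t}$ in at least one direction. Let $\beta(t)$ be the supremum of $\|\B\|^2/T$ over $k\in[0,K]$, where $\B$ is either the family of all paths with a $(k,t)$-uneven column turn, or the same family for row turns. Transposition exchanges $e$ with $g$ and $R$ with $D$, and it preserves zigzag paths. So in bounding $\delta$ and $\beta$, it is enough to treat column turns.

\begin{claim}\label{cl:beta}
We have $\beta(t)\le C\big(\delta(0.99t)+2^{-t/600}\big)^{1/2}$.
\end{claim}
\begin{proof}
Let $\B$ consist of the paths with a $(k,t)$-uneven column turn, where we may assume $t<k$. Let $\B^*$ consist of its zigzag members. Each of these satisfies $e\succ_{k,0.99t}f$, or $g\succ_{k-t,0.99t}f$, or else both
\[
R_{k-t}(e)\subseteq R_k(f)\quad\text{and}\quad D_{k-t}(g)\subseteq D_{k-1.99t}(f).
\]
Applying Claim~\ref{cl:thin} to the last kind gives $\|\B^*\|^2\le C(\delta(0.99t)+2^{-t/600})T$.

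Suppose that the two paths of a couple in $\B$ have the same first sign. Then one of $v(p,p')$ and $v(p',p)$ is zigzag. It has the column turn of $p$ or $p'$, so it lies in $\B^*$. Dividing $\B$ according to the first sign and using \eqref{eq:rot}, we get $\|\B\|^2\le4\|\B^*\|\sqrt T+2mrs$. As $mrs\le2^{-t}T$, the claim follows.
\end{proof}

The key step turns an uneven column turn into a row turn that is almost twice as uneven.

\begin{claim}\label{cl:double}
Let $\PP$ be a family of zigzag paths with $e\succ_{k,t}f$. Then there are $k'\in[0,K]$ and families $\PP',\Q$ such that
\[
\|\PP\|^2\le C\|\PP'\|\,\|\Q\|+C2^{-t/1200}\,T
\]
and the following hold.
\begin{enumerate}
\item Every path $(e,f,g)\in\PP'$ is zigzag, satisfies $g\succ_{k',1.9t}f$, and has the column turn of a member of $\PP$.
\item Every path in $\Q$ has the row turn of a member of $\PP$.
\end{enumerate}
\end{claim}
\begin{proof}
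We may assume $t<k$, since otherwise $\PP$ is empty. For $0\le i\le5$, put
\[
k_i=k-0.01t-1.98\cdot2^{-i}t .
\]
For $1\le i\le5$ we have $k-t\le k_i\le k$ and $k+k_{i-1}-2k_i=0.01t$. Also, $k_5-k_0>1.9t$.

Let $\E$ consist of the zigzag paths $(e,f,g)$ such that for some $1\le i\le5$,
\begin{equation}\label{eq:exc}
R_{k_i}(e)\subseteq R_k(f)\quad\text{and}\quad D_{k_i}(g)\subseteq D_{k_{i-1}}(f).
\end{equation}
By Claim~\ref{cl:thin}, $\|\E\|^2\le C2^{-t/600}T$. Call a couple \emph{bad} if $v\in\E$. By \eqref{eq:rot}, there are at most $C2^{-t/1200}T$ bad couples.

Suppose that $p,p'\in\PP$, that $p$ is inside $p'$, and that $(p,p')$ is not bad. The zigzag path $v(p,p')=(f,e,e')$ satisfies the first condition of \eqref{eq:exc} for every $i$, because $R_{k_i}(f)\subseteq R_{k-t}(f)\subseteq R_k(e)$. So it fails the second, which means that
\begin{equation}\label{eq:step}
D_{k_{i-1}}(e)\subsetneq D_{k_i}(e')\qquad(1\le i\le5).
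\end{equation}

Now consider the members of $\PP$ with given ends and signs. Say that there are $n$ of them, forming $B$ bad couples, and put $q=\lfloor n/6\rfloor$. If $q\ge1$, take six consecutive sets of $q$ of these paths, from the inside outwards, and choose $p_0,\dots,p_5$ from them uniformly and independently. With probability at least $1-B/q^2$, no $(p_{i-1},p_i)$ is bad. In that event, \eqref{eq:step} shows that the first edges $e_i$ of the paths $p_i$ satisfy
\[
D_{k_0}(e_0)\subsetneq D_{k_1}(e_1)\subsetneq\dots\subsetneq D_{k_5}(e_5),
\]
and so $e_5\succ_{k_5,1.9t}e_0$.

Call a couple in $\PP$ \emph{good} if $p$ is inside $p'$ and $e'\succ_{k_5,1.9t}e$. We have found at least $q^2-B$ good couples with the given ends and signs. Since $n^2\le121q^2+5n$, summing over the ends and signs gives
\[
\|\PP\|^2\le C\big(\#\{\text{good couples}\}+\#\{\text{bad couples}\}+mrs\big).
\]
Take $k'=k_5$, and let $\PP'$ and $\Q$ consist of the paths $v$ and $w$, respectively, of the good couples. These families have the two stated properties, and \eqref{eq:rot} finishes the proof.
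\end{proof}

\begin{claim}\label{cl:tail}
We have $\delta(t)\le C2^{-t/2400}$ for all $t>0$.
\end{claim}
\begin{proof}
Let $\PP$ be the family of zigzag paths with $e\succ_{k,t}f$. Apply Claim~\ref{cl:double} to get $\PP'$ and $\Q$. Then apply its transpose to $\PP'$, with $1.9t$ in place of $t$, to get $\PP''$ and $\Q'$.

We have $\|\Q\|^2\le T$ and $\|\PP''\|^2\le\delta(3.61t)T$. Every path in $\Q'$ has the column turn of a member of $\PP'$, and hence of a member of $\PP$. So $\|\Q'\|^2\le\beta(t)T$. With $\eta=1/2400$, the two applications combine to give
\[
\delta(t)\le C\big(\delta(3.61t)\beta(t)\big)^{1/4}+C2^{-\eta t}.
\]
Let $S=\max\{1,\sup_{t>0}2^{\eta t}\delta(t)\}$. This is finite, because $\delta\le1$ and $\delta(t)=0$ for $t\ge K$. Claim~\ref{cl:beta} gives $\beta(t)\le CS^{1/2}2^{-0.495\eta t}$. As $3.61+0.495>4$, we conclude that $\delta(t)\le CS^{3/8}2^{-\eta t}$. Thus $S\le CS^{3/8}$, and $S$ is bounded by an absolute constant.
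\end{proof}

\section{Counting hexagons}\label{sec:hex}

We first combine the previous two sections.

\begin{claim}\label{cl:rich}
For every $c>0$ there are $t=t(c)>0$ and $c'>0$ such that the following holds when $K$ is large enough in terms of $c$. If $h(G)\ge cT$ and $0\le k\le K$, then at least $c'2^{-k}T$ couples satisfy
\[
x'<x<a,\quad b<y<y',\quad v\in\A[k-t,0,k,0],\quad w\in\A[0,k,0,k-t].
\]
\end{claim}
\begin{proof}
For large $K$, Claim~\ref{cl:signs} gives $\|\A_{-,-}\|^2\ge4c_0T$, where $c_0>0$ depends only on $c$. Remove from $\A_{-,-}$ the paths with $e\succ_{k,t}f$ or $g\succ_{k,t}f$. By Claim~\ref{cl:tail}, if $t$ is large in terms of $c_0$, the remaining family $\PP$ has $\|\PP\|^2\ge c_0T$. Now apply Claim~\ref{cl:thin} with $i=j=k-t$, and use $mrs\le2^{-K}2^{-k}T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $K$ be a sufficiently large absolute constant, and suppose for a contradiction that $\Lambda\ge4^K$. Take a graph $G$ and a type $(m,r,s)$ attaining $\Lambda$, so that $h(G)=T$. At most $\min\{r,s\}$ paths have the same ends, so $r,s\ge\Lambda\ge4^K$. Below, $c_1,c_2,c_3$ are positive absolute constants.

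\medskip\noindent\emph{Step 1: splitting the columns.}
Let $t_1=t(1)$ and $0\le j\le K-t_1-3$. Apply Claim~\ref{cl:rich} to $G$ with $k=j+t_1+3$. Claim~\ref{cl:fold} gives $\|\A[k-t_1,0,k,0]\|^2\le C2^{-k}T$, so \eqref{eq:rot} implies
\[
\|\A[0,k,0,j+3]\|^2\ge c_12^{-j}T .
\]
For large $K$, this family therefore has at least $c_12^{-j-1}T$ couples. For each of them, the distances $d_y(a,x)$, $d_{y'}(a,x')$ and $d_b(x,x')$ are at most $\ell=s2^{-j-2}$. Split the columns along independent random $\ell$-partitions. Each of these couples survives with probability at least $1/8$. So some outcome $G_j$, which has type $(m,r,s2^{-j})$, satisfies
\[
h(G_j)\ge c_2\Lambda mr(s2^{-j}).
\]

\medskip\noindent\emph{Step 2: paths of different shapes.}
The graph $G_j$ satisfies \eqref{eq:standing}. Apply Claim~\ref{cl:rich} to it with $k=K-j$ and $t=t(c_2)$. Writing $T'=2^{-K}T$, we get at least $c_3T'$ couples. Viewed in $G$, these couples are still distinct, their paths $v$ have signs $(+,+)$, and
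\begin{equation}\label{eq:shapes}
v\in\A[K-j-t,\,j,\,K-j,\,j],\qquad w\in\W:=\A[0,K,0,K-t].
\end{equation}
To verify \eqref{eq:shapes}, we check that the six relevant distances are the same in $G$ and $G_j$. The columns were split into blocks of consecutive neighbors, so this holds for $d_y(x,a)$ and $d_b(x,x')$. It holds for $d_{y'}(x,a)$ and $d_{y'}(x,x')$ because $x'<x<a$, and $x',a$ lie in one block at $y'$. It holds for $d_a(y,y')$ and $d_x(y,y')$ because $ay,ay',xy$ are edges of the hexagon, while $xy'$ is not an edge of $G$.

By Claim~\ref{cl:fold}, both families in \eqref{eq:shapes} have squared norm at most $CT'$. If $0\le q\le j\le K-q$, the same claim shows that
\[
\A[K-j+q,\,j,\,K-j,\,j]\quad\text{and}\quad\A[K-j-t,\,j,\,K-j,\,j+q]
\]
have squared norm at most $C2^{-q/3}T'$. Fix an absolute constant $q\ge t_1+3$ so large that, by \eqref{eq:rot}, at most $c_3T'/2$ of our couples have $v$ in one of these two families. Let $\V_j$ consist of the paths $v$ of the remaining couples. For $q\le j\le K-q$, we then have
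\begin{equation}\label{eq:corr}
\langle\V_j,\W\rangle\ge c_3T'/2,\qquad\|\V_j\|^2\le CT',\qquad\|\W\|^2\le CT'.
\end{equation}
Moreover, every path $(a,y,x,b)\in\V_j$ has $a<x$, $y<b$, and
\[
r2^{j-q-K}<d_a(y,b)\le r2^{j+t-K},\qquad s2^{-j-q}<d_b(a,x)\le s2^{-j}.
\]

\medskip\noindent\emph{Step 3: different shapes have different ends.}
Suppose that $(a,y,x,b)\in\V_j$ and $(a,y',x',b)\in\V_{j'}$, where $j'\ge j+t+q$. Then $d_a(y,b)<d_a(y',b)$ and $d_b(a,x')<d_b(a,x)$. This gives $y'<y$ and $x'<x$, contradicting \eqref{eq:Z}. So no path of $\V_j$ has the same ends as a path of $\V_{j'}$.

Choose $L=\lfloor(K-2q)/(t+q)\rfloor$ values of $j$ in $[q,K-q]$ that are at least $t+q$ apart, and let $\V$ be the union of the corresponding families $\V_j$. Then $\|\V\|^2=\sum_j\|\V_j\|^2$. Since $\W$ does not depend on $j$, \eqref{eq:corr} yields
\[
Lc_3T'/2\le\langle\V,\W\rangle\le\|\V\|\,\|\W\|\le C\sqrt L\,T'.
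\]
This is false for large $K$. Hence $\Lambda<4^K$ for every $N$. As a graph $G$ has at most $h(G)$ hexagons, the theorem follows.
\end{proof}

\section{Counting edges}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We first remove the 4-cycles, as in \cite{G}. If an entry were the bottom right corner of one 4-cycle and the top left corner of another, the two cycles would contain $Z$. So the set of all top left corners is disjoint from the set of all bottom right corners. Deleting the smaller set leaves an admissible graph with at least half of the edges. Say that it has $m$ edges. We may assume $m\ge16(n_1+n_2)$.

By splitting vertices, we obtain an admissible graph $G$ of type $(m,\lceil m/n_1\rceil,\lceil m/n_2\rceil)$ with at most $2n_1$ rows and $2n_2$ columns. Each hexagon gives six couples, so Theorem~\ref{thm:count} implies $h(G)\le Cm^3/(n_1n_2)$.

To count paths, repeatedly delete rows of degree below $m/(8n_1)$ and columns of degree below $m/(8n_2)$. At least $m/2$ edges remain, and each is the middle edge of at least $m^2/(256n_1n_2)$ paths. There are at most $4n_1n_2$ possible pairs of ends, so Cauchy--Schwarz gives
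\[
\frac1{4n_1n_2}\left(\frac{m^3}{512n_1n_2}\right)^2\le h(G)\le\frac{Cm^3}{n_1n_2}.
\]
Thus $m^3\le C(n_1n_2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from \eqref{eq:benson}. For the upper bounds we use the halving argument of \cite{PT}. Let $H\in\{C_6^2,C_6^U\}$, take an $H$-free ordered graph on $2n$ vertices, and form the matrix of the edges between its two halves. If $H=C_6^2$, reverse the order of the columns. The resulting matrix avoids $Z$, so
\[
\ex_<(2n,H)\le2\ex_<(n,H)+Cn^{4/3}.
\]
This gives $\ex_<(n,H)=O(n^{4/3})$ for powers of two, and by monotonicity for all $n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The hexagons $C_6^2$ and $C_6^U$ are the two whose matrices have a 0 in the center. For each of the other four, the analog of Theorem~\ref{thm:count} is false, as the standard grid configuration (see \cite{E}) shows.

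Take the integer points of $[1,d]\times[-3d^2,3d^2]$ as rows. As columns, take the lines with integer slope in $[1,d]$ and integer intercept in $[-3d^2,3d^2]$. Following \cite{PT}, order the points by first coordinate and the lines by slope, breaking ties arbitrarily. The incidence graph has no 4-cycle, and $mrs=O(d^6)$. Its hexagons are triangles with no vertical side. In such a triangle, the side opposite the middle vertex has the middle slope. So the graph avoids all four remaining hexagons.

On the other hand, let $(u_i,\lambda_i)$, $i=1,2,3$, be distinct points of $\{1,\dots,d\}^2$ on a line of positive slope. Then
\[
\lambda_3(u_2-u_1)+\lambda_1(u_3-u_2)+\lambda_2(u_1-u_3)=0,
\]
so there is a triangle whose vertices have first coordinates $u_i$ and whose opposite sides have slopes $\lambda_i$. At least $d^2$ of its vertical translates lie in the configuration. For coprime $1\le p\le q\le d/4$, there are $\Omega(d^4/q^2)$ such triples on lines of slope $p/q$. Summing over $p$ and $q$ gives $\Omega(d^6\log d)$ hexagons. Hence the remaining cases of Conjecture~\ref{conj} cannot be proved through a bound of $O(mrs)$ on the number of hexagons.

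\medskip
We also leave open whether one cycle can replace the family in \eqref{eq:G} when $k\ge4$. There is a natural candidate. Take the $k\times k$ matrix with 1-entries at $(1,1)$, $(k,k)$ and all $(i,j)$ with $|i-j|=1$, and reverse the order of its columns. This is the matrix of a bordered $2k$-cycle $Z_k$, and $Z_3=C_6^2$.

\begin{question}
Is $\ex_<(n,Z_k)=\Theta(n^{1+1/k})$ for every $k\ge2$?
\end{question}

The lower bound and the case $k=2$ follow from \eqref{eq:G}, and Theorem~\ref{thm:main} gives the case $k=3$.

\end{document}
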